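\documentclass{amsart}

\usepackage{amsmath,amssymb,bm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Dp}{\mathfrak{D}_p}
\newcommand{\cQ}{\mathcal{Q}}

\title[A short proof of algebraicity modulo $p$]{A short proof of the algebraicity modulo $p$ of generalized hypergeometric series ${}_nF_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a hypergeometric series $f(z)={}_nF_{n-1}(\bm\alpha,\bm\beta;z)$ whose parameters are rational numbers in $(0,1]$ with least common denominator $d$, and a prime $p$ modulo which $f$ can be reduced. Vargas-Montoya proved that, if $p>2d$ and no $\alpha_i-\beta_j$ is an integer, then $f\bmod p$ is a root of an additive polynomial over $\Fp(z)$ of degree at most $p^{2^n\varphi(d)}$ and height at most $5^n(n+1)!\,p^{2^n\varphi(d)}$. We give a short, self-contained proof of this theorem, including its three refined assertions. The coefficients of $f$ are every $d$-th term of a sequence of products $\prod_{k\le N}k^{\mu(k)}$ with $\mu$ periodic, and all the arithmetic comes from taking the multiples of $p$ out of these products. The proof needs only $p>d$, and it gives the bounds $p^{n\varphi(d)}$ for the degree and $np^{n\varphi(d)}$ for the height.
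\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\bm\alpha=(\alpha_1,\ldots,\alpha_n)$ and $\bm\beta=(\beta_1,\ldots,\beta_n)$ in $(\mathbb{Q}\cap(0,1])^n$ with $\beta_n=1$, and write $d$ for the least common denominator of their entries. With $(x)_m=x(x+1)\cdots(x+m-1)$, the associated hypergeometric series is
\[
f(z)={}_nF_{n-1}(\bm\alpha,\bm\beta;z)=\sum_{m\ge0}\cQ_{\bm\alpha,\bm\beta}(m)z^m,\qquad
\cQ_{\bm\alpha,\bm\beta}(m)=\prod_{i=1}^n\frac{(\alpha_i)_m}{(\beta_i)_m}.
\]
For a prime $p$, let $v_p$ be the $p$-adic valuation and let $\Zp=\{x\in\mathbb{Q}:v_p(x)\ge0\}$. When $f\in\Zp[[z]]$, reducing each coefficient gives a series $f\bmod p\in\Fp[[z]]$. We look for a polynomial over $\Fp(z)$ that vanishes at this series and has small degree and small height.

\begin{defi}
The \emph{height} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. The \emph{height} of a polynomial in $\Fp(z)[Y]$ is the largest height of one of its coefficients.
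\end{defi}

The algebraicity of such reductions goes back to work of Christol; see the account in the introduction of \cite{CF}. Assuming that no $\alpha_i-\beta_j$ is an integer, Vargas-Montoya obtained the degree bound $p^{n^2\varphi(d)}$ from a strong Frobenius structure \cite{V1}, where $\varphi$ is Euler's function. He then constructed in \cite{V2} an annihilating polynomial of controlled degree and height; this is Theorem~\ref{theo_main} below. Caruso, F\"urnsinn and Vargas-Montoya \cite[Theorem~1.1]{CFV} developed that construction further and replaced the exponent $2^n$ in the degree by $n$, in a statement that does not concern the height. Most recently, Caruso and F\"urnsinn \cite{CF} gave an algorithmic proof of algebraicity for arbitrary rational parameters and all primes of good reduction. They relate the images of a hypergeometric series under the Cartier operators to multiples of other hypergeometric series, and theirs is the argument closest to ours.

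The purpose of this note is to prove the whole of Theorem~\ref{theo_main} from one elementary identity and a dimension count. The proof occupies Sections~\ref{sec_theo} to~\ref{sec_lemmas} and relies on no result from the papers just cited.

\subsection{Main result}
We keep the notation of \cite{V2}. For a prime $p\nmid d$, put
\[
S_{\bm\alpha,\bm\beta,p}=\bigl\{r\in\{0,\ldots,p-1\}:\ r\equiv1-\beta_i\bmod p\text{ for some }i,\text{ and }v_p(\cQ_{\bm\alpha,\bm\beta}(r))=0\bigr\}.
\]
The residues of the $1-\beta_i$ are the exponents at zero of the hypergeometric operator reduced modulo $p$. The set $S_{\bm\alpha,\bm\beta,p}$ contains $0$ and has at most $n$ elements. Dwork's map $\Dp:\Zp\to\Zp$ is characterized by $p\Dp(\gamma)-\gamma\in\{0,\ldots,p-1\}$, and it acts on vectors entry by entry. Throughout, $l$ is the order of $p$ in $(\mathbb{Z}/d\mathbb{Z})^*$, and
\[
q=p^l,\qquad S=S_{\Dp^{l-1}(\bm\alpha),\Dp^{l-1}(\bm\beta),p},\qquad t=\#S-1.
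\]

\begin{theo}[Vargas-Montoya \cite{V2}]\label{theo_main}
Assume that $p>2d$, that $f\in\Zp[[z]]$, and that $\alpha_i-\beta_j\notin\mathbb{Z}$ for all $i,j$. Then $f\bmod p$ is a root of a nonzero $P_p(Y)\in\Fp(z)[Y]$ of degree at most $p^{2^n\varphi(d)}$ and height at most $5^n(n+1)!\,p^{2^n\varphi(d)}$. More precisely:
\begin{enumerate}[label=(\arabic*)]
\item if $t=0$, then $P_p(Y)=Y-Q_1Y^q$ with $Q_1\in\Fp[z]$ of degree less than $q$;
\item if $t=1$, then $P_p(Y)=Y-Q_1Y^q-Q_2Y^{q^2}$, of height less than $2q^2$;
\item if $t\ge2$, then $P_p(Y)=Y-\sum_{i=1}^{2^t}Q_iY^{q^i}$, of height less than $5^t(t+1)!\,q^{2^t}$.
\end{enumerate}
\end{theo}

We shall prove the following sharper form.

\begin{theo}\label{theo_sharp}
Assume only that $p>d$ and $f\in\Zp[[z]]$. Then $f\bmod p$ is a root of a polynomial
\[
P_p(Y)=Y-Q_1Y^q-\cdots-Q_{t+1}Y^{q^{t+1}}\in\Fp(z)[Y]
\]
of height less than $(t+1)q^{t+1}$. If $t=0$, one can take for $Q_1$ a polynomial of degree less than $q$.
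\end{theo}

Three comments are in order.

\textbullet\quad In both theorems some of the $Q_i$ may be zero, as already happens in \cite{V2}.

\textbullet\quad Since $t+1\le n$ and $l\le\varphi(d)$, Theorem~\ref{theo_sharp} bounds the degree by $p^{n\varphi(d)}$ and the height by $np^{n\varphi(d)}$. We claim no novelty for the degree: the exponent $n$ is obtained in \cite{CFV}, where it is also pointed out that it can be lowered.

\textbullet\quad The proof is constructive; see Section~\ref{sec_construction}.

\subsection{Structure of proof}
Section~\ref{sec_theo} derives both theorems from two propositions. Proposition~\ref{prop_space} places $f\bmod p$ in a vector space of dimension at most $t+1$ that is stable under Cartier operators. Proposition~\ref{prop_count} turns such a space into an equation. This second step is the classical mechanism of Christol's theorem \cite{CKMR}, used for degree and height bounds in \cite[Section~5]{AB}; Section~\ref{sec_count} proves the version we need. Proposition~\ref{prop_space} is proved in Section~\ref{sec_space} from Lemmas~\ref{lemm_factor} and~\ref{lemm_positive}, whose proofs are in Section~\ref{sec_lemmas}.

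The simplification comes from writing
\[
\cQ_{\bm\alpha,\bm\beta}(m)=c_0(dm),\qquad c_0(N)=\prod_{k=1}^Nk^{\mu_0(k)},
\]
with $\mu_0$ periodic of period $d$ and of mean zero, and from keeping \emph{all} values of $N$. Up to constant factors, the series $\sum_mc_0(dm+s)z^m$ with $0\le s<d$ are hypergeometric series in which some parameters have been raised by $1$. Such series also appear in \cite{V2} and \cite{CF}, where the parameters are followed one by one. Here they are indexed by the single integer $s$, on which the Cartier operators act by $s\mapsto\lfloor(dr+s)/p\rfloor$. Moreover, valuations and congruences, which are studied separately in those papers, are both read off Lemma~\ref{lemm_factor}. This replaces Sections~6 to~8 of \cite{V2}, and the differential equation plays no role.

\subsection{The integrality hypothesis}
Christol \cite{C} decided when a hypergeometric series can be reduced modulo $p$ by means of step functions in the style of Landau; see also \cite{DRR}. Our functions $\Delta_j$ are these step functions, and the inequality $\Delta_j\ge0$ of Lemma~\ref{lemm_positive} is one direction of his criterion, which we reprove in the case at hand. Taking the multiples of $p$ out of a product is the idea behind Legendre's formula and behind Dwork's treatment of Pochhammer symbols \cite{Dw}.

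\section{Examples}\label{sec_examples}

Nothing in this section is used in the proof. Suppose that $p\equiv1\bmod d$, so that $q=p$. For a parameter $\gamma$ and $0\le r<p$, the valuation of $(\gamma)_r$ is $1$ if $r>(p-1)\gamma$ and $0$ otherwise. The nonzero candidates for elements of $S$ are the integers $1+(p-1)\beta_i$ with $\beta_i<1$. In both examples below, $f\in\Zp[[z]]$ by Remark~\ref{rema_converse}.

\begin{exem}\label{exem_1}
Take $\bm\alpha=(\frac13,\frac12)$, $\bm\beta=(\frac5{12},1)$ and $p=1+12k$, an example from \cite[Section~2]{V2}. For $r=1+5k$, exactly $(\frac13)_r$ and $(\frac5{12})_r$ are divisible by $p$, so $S=\{0,1+5k\}$. The two theorems give the same bounds, and Theorem~\ref{theo_sharp} also covers $p=13$.
\end{exem}

\begin{exem}
Take $\bm\alpha=(\frac17,\frac37,\frac57)$, $\bm\beta=(\frac27,\frac47,1)$ and $p=1+7k$. In the same way $S=\{0,1+2k,1+4k\}$, so $t=2$. Theorem~\ref{theo_main} bounds the degree by $p^4$ and the height by $150p^4$. Theorem~\ref{theo_sharp} bounds them by $p^3$ and $3p^3$.
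\end{exem}

\section{Proof of Theorems~\ref{theo_main} and~\ref{theo_sharp}}\label{sec_theo}

For a power $e$ of $p$ and $0\le r<e$, the Cartier operator $\Lambda_{e,r}$ is the $\Fp$-linear map on $\Fp[[z]]$ sending $\sum a_mz^m$ to $\sum a_{em+r}z^m$. Since $h(z)^e=h(z^e)$, we have
\begin{equation}\label{eq_cartier}
h=\sum_{r=0}^{e-1}z^r(\Lambda_{e,r}h)^e\qquad\text{and}\qquad\Lambda_{e,r}(gh^e)=(\Lambda_{e,r}g)\,h
\end{equation}
for all $g,h\in\Fp[[z]]$. Also $\Lambda_{ee',\,r+er'}=\Lambda_{e',r'}\circ\Lambda_{e,r}$. We call an $\Fp$-subspace of $\Fp[[z]]$ \emph{$q$-stable} if every $\Lambda_{q,r}$ maps it into itself. It is then $q^k$-stable for every $k\ge0$.

\begin{prop}\label{prop_space}
If $p>d$ and $f\in\Zp[[z]]$, then $f\bmod p$ lies in a $q$-stable space of dimension at most $t+1$.
\end{prop}

\begin{prop}\label{prop_count}
Let $V$ be a $q$-stable space of dimension at most $\nu$, where $\nu\ge1$, and let $h\in V$. There are $A_0,\ldots,A_\nu\in\Fp[z]$ of degree less than $\nu q^\nu$, with $A_0\ne0$, such that $\sum_{i=0}^\nu A_ih^{q^i}=0$.
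\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo_sharp}]
Apply Proposition~\ref{prop_count} with $\nu=t+1$ to $h=f\bmod p$ and the space of Proposition~\ref{prop_space}, and put $Q_i=-A_i/A_0$. If $t=0$, that space is $\Fp h$, because $h(0)=1$. The first identity of \eqref{eq_cartier} then reads $h=Q_1h^q$, with $Q_1$ a polynomial of degree less than $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Assertions (1) and (2) are the cases $t=0$ and $t=1$ of Theorem~\ref{theo_sharp}. Assertion (3) follows from $t+1\le2^t$, with $Q_i=0$ for $i>t+1$. The general bounds follow from $t+1\le n$ and $l\le\varphi(d)$.
\end{proof}

\section{Proof of Proposition~\ref{prop_count}}\label{sec_count}

For $0\le i\le\nu$, apply \eqref{eq_cartier} to $h$ with $e=q^{\nu-i}$ and raise the result to the power $q^i$. This gives
\[
h^{q^i}=\sum_{0\le r<q^{\nu-i}}z^{rq^i}h_{i,r}^{q^\nu}\qquad\text{with }h_{i,r}\in V.
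\]
Put $H=\nu q^\nu$. The $(\nu+1)H$ series $z^ah^{q^i}$, where $0\le a<H$ and $0\le i\le\nu$, therefore lie in the $\Fp$-span of the series $z^bv^{q^\nu}$, where $0\le b<H+q^\nu-1$ and $v$ runs through a basis of $V$. This span has dimension at most $\nu(H+q^\nu-1)<(\nu+1)H$. Hence there is a relation
\[
\sum_{i=0}^mA_ih^{q^i}=0,\qquad m\le\nu,\quad\deg A_i<H,\quad A_m\ne0.
\]
Choose one with $m$ minimal. If $A_0$ were zero, we could pick $r$ with $\Lambda_{q,r}A_m\neq0$ and obtain from \eqref{eq_cartier} the shorter relation $\sum_{i=1}^m(\Lambda_{q,r}A_i)h^{q^{i-1}}=0$, whose coefficients still have degree less than $H$. So $A_0\ne0$. \qed

\section{Proof of Proposition~\ref{prop_space}}\label{sec_space}

Let $p>d$. For integers $j,N\ge0$ and $k\ge1$, define
\[
\mu_j(k)=\#\{i:p^jk\equiv d\alpha_i\bmod d\}-\#\{i:p^jk\equiv d\beta_i\bmod d\},
\]
\[
\Delta_j(N)=\sum_{k=1}^N\mu_j(k),\qquad c_j(N)=\prod_{k=1}^Nk^{\mu_j(k)}.
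\]
Clearly $\mu_j(pk)=\mu_{j+1}(k)$ and $\mu_l=\mu_0$. The function $\mu_j$ is $d$-periodic, and its sum over a complete residue system modulo $d$ is $n-n=0$. Thus $\Delta_j$ is $d$-periodic, with $\Delta_j(0)=0$.

Let $\Gamma=\{\frac1d,\ldots,\frac dd\}$. Given $\gamma\in\Gamma$, let $\gamma'$ be the element of $\Gamma$ with $p\cdot d\gamma'\equiv d\gamma\bmod d$. Then $p\gamma'-\gamma$ is an integer strictly between $-1$ and $p$, so $\Dp(\gamma)=\gamma'$. It follows that $\Dp^j(\gamma)$ is the element of $\Gamma$ with $p^j\cdot d\,\Dp^j(\gamma)\equiv d\gamma\bmod d$. In particular $\Dp^l(\gamma)=\gamma$, and the product of the integers $k\in[1,dm]$ with $p^jk\equiv d\gamma\bmod d$ is $d^m(\Dp^j(\gamma))_m$. The powers of $d$ cancel in $c_j(dm)$, which leaves
\begin{equation}\label{eq_coeff}
c_j(dm)=\cQ_{\Dp^j(\bm\alpha),\Dp^j(\bm\beta)}(m).
\end{equation}

We use two lemmas.

\begin{lemm}\label{lemm_factor}
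For all $j,N\ge0$,
\begin{equation}\label{eq_factor}
c_j(N)=u_j(N)\,p^{\Delta_{j+1}(\lfloor N/p\rfloor)}\,c_{j+1}(\lfloor N/p\rfloor),
\end{equation}
where $u_j(N)$ is a unit of $\Zp$ whose class modulo $p$ depends only on $j$ and on $N\bmod pd$. In particular,
\begin{equation}\label{eq_val}
v_p(c_j(dr))=\Delta_{j+1}(\lfloor dr/p\rfloor)\qquad\text{for }0\le r<p.
\end{equation}
\end{lemm}

\begin{lemm}\label{lemm_positive}
If $f\in\Zp[[z]]$, then $\Delta_j(N)\ge0$ and $c_j(N)\in\Zp$ for all $j,N\ge0$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{prop_space}]
For $0\le s<d$, Lemma~\ref{lemm_positive} allows us to set
\[
g_{j,s}=\sum_{m\ge0}\bigl(c_j(dm+s)\bmod p\bigr)z^m.
\]
Let $V_j$ be the $\Fp$-span of the $g_{j,s}$ with $\Delta_j(s)=0$. Then $V_l=V_0$, and $V_0$ contains $g_{0,0}=f\bmod p$.

\smallskip
\textbf{Step I: $V_0$ is $q$-stable.}
Let $0\le s<d$ and $0\le r<p$, and put $s'=\lfloor(dr+s)/p\rfloor$, so that $0\le s'<d$. Apply \eqref{eq_factor} to $N=d(pm+r)+s$, for which $\lfloor N/p\rfloor=dm+s'$. By Lemma~\ref{lemm_positive} all three factors lie in $\Zp$, and modulo $p$ the first two do not depend on $m$. Therefore
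\begin{equation}\label{eq_section}
\Lambda_{p,r}\,g_{j,s}=\bigl(u_j(dr+s)\,p^{\Delta_{j+1}(s')}\bmod p\bigr)\,g_{j+1,s'}.
\end{equation}
The scalar is zero unless $\Delta_{j+1}(s')=0$, so $\Lambda_{p,r}V_j\subset V_{j+1}$. Each $\Lambda_{q,r}$ is a composite of $l$ such operators, and hence maps $V_0$ into $V_l=V_0$.

\smallskip
\textbf{Step II: $\dim V_0\le\#S$.}
Let $g$ be one of the generators of $V_0$, and let $s$ be minimal with $\Delta_0(s)=0$ and $g_{0,s}=g$. It suffices to find $r\in S$ with $s=\lfloor dr/p\rfloor$. If $s=0$, take $r=0$.

Suppose that $s\ge1$. Then $\mu_0(s)=-\Delta_0(s-1)\le0$. Equality would give $\Delta_0(s-1)=0$ and $g_{0,s-1}=g_{0,s}$, against the minimality of $s$. So $\mu_0(s)<0$, which forces $s=d\beta_i$ for some $i$. Put $b=\Dp^{l-1}(\beta_i)\in\Gamma$ and
\[
r=p\beta_i-b+1.
\]
Since $\Dp(b)=\beta_i$, this is a positive integer, and $r\equiv1-b\bmod p$. We have $dr=ps+d(1-b)$ with $0\le d(1-b)<p$. Hence $\lfloor dr/p\rfloor=s$, and $r<p$ because $s<d$. Finally, \eqref{eq_coeff} and \eqref{eq_val} give
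\[
v_p\bigl(\cQ_{\Dp^{l-1}(\bm\alpha),\Dp^{l-1}(\bm\beta)}(r)\bigr)=\Delta_l(s)=\Delta_0(s)=0.
\]
Thus $r\in S$.
\end{proof}

\section{Proof of Lemmas~\ref{lemm_factor} and~\ref{lemm_positive}}\label{sec_lemmas}

\begin{proof}[Proof of Lemma~\ref{lemm_factor}]
In the product $c_j(N)$, the multiples of $p$ contribute
\[
\prod_{k=1}^{\lfloor N/p\rfloor}(pk)^{\mu_{j+1}(k)}=p^{\Delta_{j+1}(\lfloor N/p\rfloor)}\,c_{j+1}(\lfloor N/p\rfloor).
\]
Let $u_j(N)$ be the product of the other factors; it is a unit. Among $pd$ consecutive integers, those in a given nonzero class $\rho$ modulo $p$ form a complete residue system modulo $d$. Their exponents $\mu_j(k)$ add up to $0$, so together they contribute $\rho^0=1$ modulo $p$. Hence $u_j(N+pd)\equiv u_j(N)\bmod p$. For $r<p$ we have $\lfloor dr/p\rfloor<d<p$, so $c_{j+1}(\lfloor dr/p\rfloor)$ is a unit, and \eqref{eq_val} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm_positive}]
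As $\Delta_{j+1}(dm)=0$, Equation~\eqref{eq_factor} gives $v_p(c_{j+1}(dm))=v_p(c_j(dpm))$. The $c_0(dm)$ are the coefficients of $f$, so induction on $j$ shows that every $c_j(dm)$ lies in $\Zp$. By \eqref{eq_val}, $\Delta_{j+1}(\lfloor dr/p\rfloor)\ge0$ for $0\le r<p$. Since $d<p$, the integer $\lfloor dr/p\rfloor$ takes each of the values $0,\ldots,d-1$. By periodicity, $\Delta_j\ge0$ for all $j\ge1$, and also $\Delta_0=\Delta_l\geq0$.

Now \eqref{eq_factor} gives $v_p(c_j(N))\ge v_p(c_{j+1}(\lfloor N/p\rfloor))$. Iterating until the argument reaches $0$, we get $v_p(c_j(N))\ge v_p(1)=0$.
\end{proof}

\begin{rema}\label{rema_converse}
The last paragraph shows that, conversely, the inequalities $\Delta_j\ge0$ imply $f\in\Zp[[z]]$. When $p\equiv1\bmod d$, they say that every interval $(0,x]$ contains at least as many $\alpha_i$ as $\beta_i$.
\end{rema}

\section{Constructing the polynomial $P_p(Y)$}\label{sec_construction}

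Write $g_s=g_{0,s}$ and, for $0\le r<q$, put $s_r=\lfloor(dr+s)/q\rfloor$. Applying \eqref{eq_section} $l$ times shows that $\Lambda_{q,r}g_s$ is a scalar multiple of $g_{s_r}$. The scalar can be read off the constant terms, because $c_0(s_r)$ is a unit. By \eqref{eq_cartier},
\begin{equation}\label{eq_system}
g_s=\sum_{r=0}^{q-1}\Bigl(\frac{c_0(dr+s)}{c_0(s_r)}\bmod p\Bigr)z^r\,g_{s_r}^{\,q}\qquad(0\le s<d),
\end{equation}
and only the terms with $\Delta_0(s_r)=0$ survive. This is a closed form for the linear system that is built recursively in \cite[Section~9]{V2}. Iterating it gives the series $h_{i,r}$ of Section~\ref{sec_count}, after which $P_p(Y)$ is found by linear algebra over $\Fp$.

\begin{exem}
In Example~\ref{exem_1}, the zeros of $\Delta_0$ in $\{0,\ldots,11\}$ are $0,1,2,3,5$. Modulo $p$ we have $g_0=g_1=g_2=g_3=f$ and $g_5=\frac45h$, where $h$ is the series with parameters $(\frac43,\frac12)$ and $(\frac{17}{12},1)$. Denote by $g_{[a,b]}$ the sum of the terms of $g$ of degrees $a$ to $b$. Then \eqref{eq_system} becomes
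\[
f\equiv f_{[0,4k]}\,f^p+f_{[5k+1,6k]}\,h^p,\qquad
h\equiv h_{[0,4k-1]}\,f^p+h_{[5k,6k]}\,h^p\pmod p,
\]
in agreement with \cite[Section~9]{V2}.
\end{exem}

\end{document}
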